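\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\L}{{\mathcal L}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Convergent resonance expansions]{Convergent resonance expansions for typical analytic transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the expansion of correlations over Ruelle resonances is an exact, absolutely convergent series for almost every analytic expanding circle map and almost every small analytic perturbation of a cat map, and prove the analogous result for holomorphic transfer operators on a disc.
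\end{abstract}

\maketitle

A transfer operator $\L f=\sum_{i\in\I}w_i\cdot f\circ T_i$ with holomorphic weights and contracting holomorphic branches is of trace class on a suitable Hilbert space \cite{ruelle}, and its eigenvalues obey the explicit bounds of Bandtlow and Jenkinson \cite{bj}. The non-zero eigenvalues $\lambda$, the \emph{Ruelle resonances}, describe the dynamics through the formula
$$
\L^n=\sum_{|\lambda|\ge\theta}\L^n\Pi_\lambda+O(\theta^n)\qquad(\theta>0),
$$
where $\Pi_\lambda$ is the spectral projection. This formula is only asymptotic. Since $\L$ is far from normal, the full series may diverge, or converge to the wrong sum. For the doubling map, and for a linear cat map, $1$ is the only resonance, yet analytic observables can be correlated at all times.

Here we show that such failures are exceptional. Say that a trace class operator $\L$ has an \emph{exact expansion} if all but finitely many of its non-zero eigenvalues are algebraically simple, and there are $C,N$ such that $\|\Pi_\lambda\|\le C|\lambda|^{-N}$ for every eigenvalue $\lambda\ne0$ and
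\begin{equation}\label{exact}
\L^n=\sum_{\lambda\neq0}\L^n\Pi_\lambda\quad\text{for all }n\ge N\,,
\end{equation}
the series converging absolutely in operator norm.

We consider three families. In each, $\alpha\in(0,1)$ is arbitrary, $\varepsilon>0$ is small, and the parameter $\omega$ consists of countably many independent variables, uniformly distributed in $[-1,1]$. On $\T^d=(\R/2\pi\Z)^d$ put
$$
\psi_\omega(x)=\sum_{m\in\Z^d}\alpha^{|m|}\big(\omega_m\cos(m\cdot x)+\omega_m'\sin(m\cdot x)\big)\,,\qquad \omega_m,\omega_m'\in[-1,1]^d.
$$
\begin{itemize}
\item[(a)] Let $B\subset\C$ be the unit disc and $2\le\#\I<\infty$. Let $T_i:B\to B$ be injective holomorphic maps whose images have disjoint closures in $B$, and let $w_i^0,1/w_i^0\in H^\infty(B)$. Then $\L$ is the transfer operator on $H^2(B)$ with weights $w_i(x)=w_i^0(x)+\varepsilon\sum_{m\ge0}\omega_{i,m}\alpha^mx^m$.
\item[(b)] Let $T_0$ be any real analytic circle map with $|T_0'|>1$, let $T=T_0+\varepsilon\psi_\omega$, and let $\L f(x)=\sum_{Ty=x}f(y)/|T'(y)|$.
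\item[(c)] Let $A\in SL_2(\Z)$ have trace greater than $2$, let $\psi_0:\T^2\to\R^2$ be real analytic, let $T=A+\varepsilon(\psi_0+\psi_\omega)$, and let $\L f=f\circ T$.
\end{itemize}
In (b) and (c) the operator acts on the Hilbert spaces of Faure and Roy \cite{fr}, which are recalled in the proof, and $\mu$ denotes the SRB measure\footnote{In (b) this is the absolutely continuous invariant probability measure.} of $T$.

\begin{theorem}\label{main}
In each of the cases (a), (b), (c) there is $\varepsilon_0>0$ such that if $0<\varepsilon<\varepsilon_0$ then, for almost every $\omega$, the operator $\L$ has an exact expansion.

In cases (b) and (c), for these $\omega$ and all real analytic $f,g$,
\begin{equation}\label{corr}
\int f\cdot g\circ T^n\,d\mu=\sum_{\lambda\ne0}c_\lambda(n)\,\lambda^n\quad\text{for all }n\ge n_0\,.
\end{equation}
The series converges absolutely, the $c_\lambda$ are polynomials of which all but finitely many are constant, and $n_0$ depends on $f,g$ only through the width of a strip in which they are holomorphic.
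\end{theorem}

\begin{remark}
(i) For these $\omega$ the resonances and their coefficients determine the correlation function at all large times. In particular, a correlation function of analytic observables which decays faster than every exponential is eventually zero. In case (b) the generalised eigenfunctions span a dense subspace of $C(\T)$, because $\L^N$ maps $C(\T)$ onto itself. In all cases (\ref{exact}) gives
$$
\|(z-\L)^{-1}\|\le C|z|^{-N}/\operatorname{dist}(z,\operatorname{spec}\L)\quad\text{for small }z\,,
$$
whereas the bounds obtained from singular values alone \cite{bandtlow} grow faster than any power.

(ii) To our knowledge, exact expansions were previously available only for special models. These include the Gauss map, whose operator can be made self-adjoint \cite{mr}, and piecewise linear maps with restricted classes of observables \cite{at,gaspard}. The spectrum itself is known for maps built from Blaschke products \cite{bjs,sbj}. For general analytic systems the known results concern the existence and number of resonances: see \cite{adam} for perturbed cat maps, and \cite{bn,jez1,naud} for lower bounds on dense sets of systems.

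(iii) J\'ez\'equel \cite{jez2} proved that generic smooth expanding maps have simple resonances, using first variations and the fact that coresonant states have full support. Lemmas \ref{one} and \ref{two} below are quantitative relatives of that fact. The principle that noise tames non-normal operators appears in \cite{banks,hs}, for perturbations with many more degrees of freedom than ours. The use of fractional moments goes back to \cite{am}.

(iv) We do not treat expanding maps of dimension at least two, overlapping branches, or Anosov maps far from linear ones, and we do not make $N$ explicit.
\end{remark}

\begin{example}
Exceptional parameters also occur in case (a). Let $T_\pm(x)=x/3\pm1/2$ and $w_\pm=1/2$. The probability measure $\nu$ fixed by the dual of $\L$ has $\int e^{tx}d\nu=m(t):=\prod_{k\ge0}\cosh(3^{-k}t/2)$. If $e^{tx}/m(t)=\sum_jp_j(x)t^j$ then $\L p_j=3^{-j}p_j$, with spectral projection $f\mapsto\nu(f^{(j)})p_j$. For $f(x)=1/(2-x)$ we have $\nu(f^{(j)})\ge j!\,3^{-j-1}$, while $\limsup|p_j(0)|^{1/j}=1/\pi$. So the series in (\ref{exact}) diverges for every $n$. By Theorem \ref{main}, almost every small perturbation of the weights makes it converge.
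\end{example}

\begin{notation}\label{not}
If $v$ is a linear functional then $v\L:=v\circ\L$. Throughout, $z\neq0$ is a spectral parameter and $r:=|z|$. The letters $c,C$ denote positive constants independent of $z$; for small $r$ we freely absorb them into powers of $r$.

We use two standard facts about plurisubharmonic functions $\phi\le0$ on a domain $\mathcal O\subset\C^d$. Let $E\subset\mathcal O$ be compact.
\begin{itemize}
\item[(H1)] If $\Delta\Subset\mathcal O$ is a ball then $\int_\Delta|\phi|\le C\inf_E|\phi|$.
\item[(H2)] If $d=1$ and $J\subset\mathcal O$ is compact and non-polar then $\inf_J|\phi|\le C\inf_E|\phi|$.
\end{itemize}
The constants do not depend on $\phi$. The first fact follows from the sub-mean inequality along a chain of balls, and the second from the two constants theorem \cite[Ch.~4]{ransford}. By (H1), if two holomorphic functions are bounded by $1$, and each has modulus at least $r^C$ somewhere on a fixed compact subset of its domain, then their product has modulus at least $r^{C'}$ somewhere on any fixed ball common to the two domains.

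A family $\L=\L_\omega$ of operators on a Hilbert space $\H$, indexed by $\omega=(\omega_j)_{j\ge1}$, is \emph{admissible} if it is continuous in trace norm on the compact product $\{\omega_j\in\C,\ |\omega_j|\le4\}$, and holomorphic in each $\omega_j$. Write $\partial_j=\partial/\partial\omega_j$. Fix countable sets $\mathcal F\subset\H$ and $\mathcal G\subset\H^*$, both containing $0$ and having dense span. Call $\omega$ \emph{sensitive} if there is $\kappa$ with the following property: for each $f\in\mathcal F$, $g\in\mathcal G$, and all sufficiently small $r$, the conditions
\begin{equation}\label{uv}
zu=\L u+f\,,\qquad zv=v\L+g\,,\qquad\|u\|,\|v\|\ge r^{-\kappa}
\end{equation}
imply
\begin{equation}\label{sens}
\sum_jj^{-4}\,|v(\partial_j\L\,u)|\ge r^\kappa\|u\|\,\|v\|\,.
\end{equation}
\end{notation}

Three lemmas are needed. The first is probabilistic. The other two are deterministic, and will show that every $\omega$ in our families is sensitive.

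\begin{lemma}\label{prob}
For an admissible family, almost every $\omega\in[-1,1]^\N$ has the following property: if $\omega$ is sensitive then $\L_\omega$ has an exact expansion.
\end{lemma}

\begin{proof}
Let $M$ bound the trace norms $\|\L_\omega\|_1$, and recall that $|\det(1-S)|\le e^{\|S\|_1}$. If $h$ is holomorphic on $|t|<4$, with $|h|\le e^\nu|h(0)|$, then $h$ has $O(\nu)$ zeros $t_k$ in $|t|\le2$, and $h'/h=\sum_k(t-t_k)^{-1}+O(\nu)$ on $|t|\le1$ (see \cite[\S3.9]{titchmarsh}). Hence
\begin{equation}\label{landau}
\int_{-1}^1|h'/h|^{1/2}\,dt\le C(1+\nu)\,.
\end{equation}

We first bound the speed of the eigenvalues. Fix all coordinates except $t=\omega_j$, and write $\L_t$ for the operator. Outside a countable set of $t$, each non-zero eigenvalue lies on a holomorphic branch $\lambda(t)$ along which all of its eigenvectors continue holomorphically \cite[II.1, VII.1]{kato}. Differentiating gives
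\begin{equation}\label{hadamard}
v(\partial_j\L\,u)=\lambda'\,v(u)\quad\text{whenever }\L u=\lambda u,\ v\L=\lambda v\,.
\end{equation}
Let $p(\lambda)=\lambda(1+\gamma\lambda)$, where $\gamma\in\{0,1/(10M),i/(10M)\}$, and for $\rho>0$ put
$$
h_\rho(t)=\det\big(1-\rho\,p(\L_t)\otimes p(\L_{\bar t})^*\big)\,.
$$
This is holomorphic in $t$, with $|h_\rho|\le e^{C\rho}$, and $h_\rho(0)=\prod_k(1-\rho b_k)$ with $\sum_k|b_k|\le C$. Since $\int_0^R\log^-|1-\rho b|\,d\rho\le CR^2|b|$ for every $b\in\C$, the number $n(\rho)$ of zeros of $h_\rho$ in $[-1,1]$ satisfies $\int_0^Rn(\rho)\,d\rho\le CR^2$.

If $t$ is real and an eigenvalue has $|p(\lambda)|^{-2}=\rho$, then $h_\rho(t)=0$. For each $t$ at most $C\sqrt\rho$ eigenvalues satisfy this equation. The total variation of a function is the integral of the number of its preimages, so
$$
\int_{-1}^1\sum_{|\lambda|\ge s}\Big|\frac d{dt}|p(\lambda)|^{-2}\Big|\,dt\le C\int_0^{2/s^2}\sqrt\rho\,n(\rho)\,d\rho\le Cs^{-5}\,.
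$$
As $|p(\lambda)|$ is bounded, the same estimate holds for $\frac d{dt}\log|p(\lambda)|$. Subtracting the case $\gamma=0$, it holds for $\re(\gamma\lambda'/(1+\gamma\lambda))$. The two non-zero values of $\gamma$ together control $|\lambda'|$, since $|\gamma\lambda|\le1/10$. Summing over dyadic $s$ gives
\begin{equation}\label{speed}
\int_{-1}^1\sum_\lambda|\lambda|^6|\lambda'|\,dt\le C\,,
\end{equation}
uniformly in $j$ and in the other coordinates.

Let $\Psi_j(\omega)\in[0,\infty]$ be the infimum of those $s$ for which $|\lambda|^6|v(\partial_j\L\,u)|\le s|v(u)|$ for all right and left eigenvectors $u,v$ of all eigenvalues $\lambda\ne0$. The sets $\{\Psi_j>s\}$ are $\sigma$-compact, so $\Psi_j$ is measurable. By (\ref{hadamard}) and (\ref{speed}) its expectation is at most $C$, so almost surely $\sum_jj^{-4}\Psi_j<\infty$. If $\omega$ is also sensitive, then (\ref{sens}) with $f=g=0$ shows that for small eigenvalues $\lambda$,
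$$
|\lambda|^{\kappa+6}\|u\|\,\|v\|\le C|v(u)|\,.
$$
A non-simple eigenvalue has non-zero eigenvectors with $v(u)=0$. So all small eigenvalues are simple, and
\begin{equation}\label{proj}
\|\Pi_\lambda\|\le C|\lambda|^{-\kappa-6}\,.
\end{equation}

Next we bound the resolvent. For $f\in\mathcal F$, $g\in\mathcal G$ put $F=g((z-\L)^{-1}f)$. Then $1-F=d_1/d_0$, where $d_0=\det(1-\L/z)$ and $d_1=\det(1-(\L+f\otimes g)/z)$. Both determinants are bounded by $e^{C/r}$. Both are entire in $1/z$ and equal to $1$ at $1/z=0$, so the mean of $\log|d_i|$ over the circle $z=re^{i\vartheta}$ is non-negative. Applying (\ref{landau}) in each variable $\omega_j$, we find that
$$
G:=\sum_jj^{-2}\Big|\frac{\partial_jF}{1-F}\Big|^{1/2}\quad\text{satisfies}\quad\mathbb E\int_0^{2\pi}G\,d\vartheta\le C/r\quad(r\le1)\,.
$$
By Fatou's lemma, almost surely, for each $f,g$ there is a sequence of radii $r\to0$ along which $\int G\,d\vartheta=O(1/r)$.

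The vectors $u=(z-\L)^{-1}f$ and $v=g(z-\L)^{-1}$ satisfy $F=g(u)=v(f)$ and $\partial_jF=v(\partial_j\L\,u)$. So if $\omega$ is sensitive, and $|F|$ exceeds a large multiple of $r^{-\kappa}$, then (\ref{sens}) gives $r^\kappa|F|^2\le C|F|G^2$. In any case, for small $r$,
\begin{equation}\label{Fbound}
|F|^{1/2}\le Cr^{-\kappa/2}(1+G)\,.
\end{equation}

Finally, fix an integer $k\ge\kappa+8$. By (\ref{proj}) and the summability of the eigenvalues, $\sum_\lambda\|\L^k\Pi_\lambda\|^{1/2}<\infty$. Put $Q=\L^k-\sum_\lambda\L^k\Pi_\lambda$. Since $Q$ commutes with $\L$ and $\Pi_\lambda Q=0$ for every $\lambda$, the function
$$
E(z):=g((z-\L)^{-1}Qf)=\sum_{m\ge0}g(\L^mQf)\,z^{-m-1}
$$
is entire in $1/z$. For small $z$,
$$
E(z)=z^kF-\sum_{\lambda\text{ simple}}\frac{g(\L^k\Pi_\lambda f)}{z-\lambda}+O(1)\,.
$$
By (\ref{Fbound}) and the bound $\int|z-\lambda|^{-1/2}d\vartheta\le Cr^{-1/2}$, we get $\int|E|^{1/2}d\vartheta=O(r^{-1/2})$ along the sequence of radii. As $|E|^{1/2}$ is subharmonic, $|E|=O(1/r)$ on the circles of radius $2r$. Cauchy's inequality now gives $g(\L Qf)=0$. Hence $\L Q=0$, which is (\ref{exact}) with $N=k+1$.
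\end{proof}

The next lemma says that a coresonant state cannot be almost annihilated by a holomorphic function of moderate growth. Let $U$ be a disc or an annulus centred at $0$, let $U_1\Subset U$ be open, and let $T:U_1\to U$ be a holomorphic covering of finite degree $D$. Put $U_n=T^{-n}U$ and $J=\bigcap_nU_n$. Assume that $J$ is a Cantor set if $U$ is a disc, and the unit circle if $U$ is an annulus. Let $w$ be holomorphic and zero-free on $U_1$, and let $Lf(x)=\sum_{Ty=x}w(y)f(y)$.

\begin{lemma}\label{one}
Given $\beta\in(0,1)$ and $k>0$, there is $\kappa$ such that the following holds for small $r$. Suppose $v\in H^\infty(U_1)^*$ has norm $1$ and $zv=vL+g$, where $g$ is a measure on $J$ of total variation at most $r$. Suppose $u$ is holomorphic on $U$, with $|u|\le1$ and $\sup_J|u|\ge r^k$. Then
$$
\sum_m\beta^{|m|}\,|v(x^mu)|\ge r^\kappa\,,
$$
where $m$ ranges over $m\ge0$ for the disc, and over $\Z$ for the annulus.
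\end{lemma}

\begin{proof}
For $n\ge1$ the operator $L:H^\infty(U_{n+1})\to H^\infty(U_n)$ is bounded. So the equation $v=(vL+g)/z$ extends $v$ consistently to each $H^\infty(U_n)$, with norm $\|v\|_n\le C_nr^{-n}$. The Cauchy transform $V(x)=v((x-\cdot)^{-1})$ is therefore holomorphic off $J$, and is $O(r^{-n})$ on compact sets disjoint from $\overline{U_n}$.

For $f\in H^\infty(U_1)$ put $Sf=f\circ T/(Dw)\in H^\infty(U_2)$. Then $LSf=f$, so $v(f)=zv(Sf)-g(Sf)$, whence $\|v\|_2\ge c/r$. Fix a cycle $\Gamma\subset U_2\setminus\overline{U_3}$ winding once around $\overline{U_3}$ and not around the complement of $U_2$. Then $v(f)=\frac1{2\pi i}\int_\Gamma Vf$ for $f\in H^\infty(U_2)$, so $|V(x_0)|\ge c/r$ for some $x_0\in\Gamma$. Thus $x_0\in\frac12\Delta$, where $\Delta\Subset U_2\setminus\overline{U_3}$ is one of a fixed finite list of discs, and $\frac12\Delta$ is the concentric disc of half the radius.

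The function
$$
\sum_{Ty=p}\frac{w(y)}{x-y}-\frac{w(x)T'(x)}{Tx-p}
$$
is holomorphic in $(x,p)\in U_1\times U$, because the poles cancel, so it is bounded on $U_2\times U_1$. Applying $v$ in the variable $p$ gives
$$
zV(x)=w(x)T'(x)V(Tx)+O(1)
$$
on compact subsets of $U_2\setminus J$. By induction, \emph{every} inverse branch $\tau$ of $T^n$ on $\Delta$ satisfies
\begin{equation}\label{growth}
|V(\tau x_0)|\ge c_nr^{-n-1}\,,\qquad\sup_\Delta|V\circ\tau|\le C_nr^{-n-3}\,.
\end{equation}

The function $\phi(x)=\max_{T^ny=x}\log|u(y)|$ is subharmonic and non-positive on $U$, and $\sup_J\phi\ge k\log r$. By (H1) there is a branch $\tau$ such that $|u\circ\tau|\ge r^C$ somewhere on $\frac12\Delta$, with $C$ independent of $n$. Now apply (H1) to $u\circ\tau$ and $r^{n+4}V\circ\tau$ on $\Delta$, using (\ref{growth}). For small $r$ we obtain a point $p\in\tau(\frac12\Delta)$ with
$$
|u(p)V(p)|\ge r^{C_0-n}\,,
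$$
where $C_0$ is independent of $n$. Fix $n>C_0$.

Let $W(x)=v(u(\cdot)/(x-\cdot))$. The difference quotient of $u$ is bounded on $U_1\times U_1$, so $W(p)=u(p)V(p)+O(1)$, and $|W(p)|\ge1$ for small $r$. Here $p$ lies in a fixed compact subset of $\C\setminus J$, and on any such subset $|W|$ is bounded by a power of $1/r$. Each component of $\C\setminus J$ is unbounded or, in the case of the annulus, contains $0$. So by (H1), $|W|\ge r^C$ somewhere on a fixed disc, which we may take close to $\infty$ or to $0$ respectively. There we have
$$
W(x)=\sum_{m\ge0}v(y^mu)\,x^{-m-1}\quad\text{or}\quad W(x)=-\sum_{m\ge1}v(y^{-m}u)\,x^{m-1}\,,
$$
with $v$ acting in the variable $y$, and the result follows.
\end{proof}

For the torus, use linear coordinates in which $A=\operatorname{diag}(\Lambda,\Lambda^{-1})$; note that $\Lambda^3>16$. Frequencies $\xi$ lie in the dual lattice, and $|\xi|:=|\xi_1|+|\xi_2|$. For a formal Fourier series, possibly vector-valued, put
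$$
\|u\|_{s,t}=\sum_\xi|\hat u(\xi)|e^{-s|\xi_1|+t|\xi_2|}\,,\qquad\|v\|^*_{s,t}=\sum_\xi|\hat v(\xi)|e^{t|\xi_1|-s|\xi_2|}\,.
$$
Fix $b>0$, and let $a=b/(4\Lambda)$ and $S_b=\{|\im x_1|,|\im x_2|\le b\}$. Let $G$ be a real analytic diffeomorphism and $w$ an invertible matrix function. We call $Ku=w\cdot u\circ G$ a \emph{$\delta$-perturbation of $A$} if the maps $G^{\pm1}-A^{\pm1}$ are holomorphic on $S_b$, with components bounded by $\delta$, and the weights $w$, $w^{-1}\circ G^{-1}$ of $K^{\pm1}$ are holomorphic and bounded by $2\Lambda$ there. Shifting the contour in the Fourier integral gives
\begin{equation}\label{matrix}
|K_{\eta\xi}|\le Ce^{\delta|\xi|-b|\eta-A\xi|}
\end{equation}
for the matrix entries of $K$, and similarly for $K^{-1}$. So for $|s|,|t|\le b/2$,
\begin{equation}\label{mapping}
\|Ku\|_{s,t}\le C\|u\|_{\Lambda s-\delta,\,t/\Lambda+\delta}\,,\qquad\|K^{-1}u\|_{s,t}\le C\|u\|_{s/\Lambda-\delta,\,\Lambda t+\delta}\,.
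\end{equation}
Identities such as $K^{-1}K=1$ extend from trigonometric polynomials by continuity.

\begin{lemma}\label{two}
Given $\beta\in(0,1)$, there are $\delta,\kappa>0$ such that the following holds for small $r$. Let $K$ be a $\delta$-perturbation of $A$, and $K'$ a scalar $\delta$-perturbation of $A^{-1}$. Suppose $zu=Ku+f$ and $zv=K'v+g$, where $\|u\|_{a,a}=\|v\|^*_{a,a}=1$ and $\|f\|_{-b/2,b/2},\|g\|_{-b/2,b/2}\le r^\kappa$. Then the convolution $\widehat{uv}=\hat u*\hat v$ satisfies
$$
\sum_\zeta\beta^{|\zeta|}\,|\widehat{uv}(\zeta)|\ge r^\kappa\,.
$$
\end{lemma}

\begin{proof}
We shall choose integers $j$ and $n$, in that order, then take $\delta$ small and $\kappa$ large. Exponents called $C_1,C_2$ are independent of $j$ and $n$, and those called $C_0,C_3$ are independent of $n$. Put $s_k=a\Lambda^{-k}$.

Iterating the equation for $u$ and the first inequality in (\ref{mapping}) gives $\|u\|_{2s_k,a}\le Cr^{-k}$ for $k\le j+n+3$. Since $\Lambda^3>16$,
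\begin{equation}\label{upper}
\|u\|_{s_k/8,\,a}\le Cr^{-k-3}\qquad(k\le j+n)\,.
\end{equation}
Similarly $\|u\|_{a,a\sqrt\Lambda}\le C/r$. Since $\|u\|_{a,a}=1$, H\"older's inequality gives $\|u\|_{a,0}\ge r^{C_1}$. Using $u=K^{-1}(zu-f)$ and the second inequality in (\ref{mapping}) $j$ times, we deduce
\begin{equation}\label{lower}
\|u\|_{s_j/2,\,a/8}\ge cr^{C_1-j}\,.
\end{equation}

Let $P_+$ and $P_-$ be the projections onto the frequencies $\xi_1\ge0$ and $\xi_1<0$, and put $U_\pm=P_\pm u$. By (\ref{upper}), $U_\pm$ is holomorphic and $O(r^{-k-3})$ where $\pm\im x_1>s_k/8$ and $|\im x_2|<a$. Put $h=s_j/4$. Estimating Fourier coefficients by suprema, (\ref{lower}) gives a point $q^0$ and a sign $\sigma$ with $\im q^0=(\sigma h,\pm a/4)$ and $|U_\sigma(q^0)|\ge cr^{C_1-j}$. Suppose $\sigma=+$, the other case being the same, and write $U=U_+$.

Fix $\ell$ such that $[-\ell,\ell]^2$ covers the torus. Consider the points $q(s)=(q_1^0,\re q_2^0+s)$. The function $\log(|U(q(s))|/(Cr^{-j-3}))$ is subharmonic and non-positive for $|\im s|<a$. The Poisson inequality in the strip between $\im s=0$ and $\im s=\pm a/2$ shows that its integral over $[-\ell,\ell]$ is at least $C_2\log r$. Call $s\in[-\ell,\ell]$ \emph{good} if $|U(q(s))|\ge1/r$. The remaining $s$ have measure at most $C_2/(j+2)$. Hence, if $j$ is large, the set
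$$
Y=\{\re q(s)+(t,0):\ s\text{ good},\ |t|\le\ell\}
$$
has more than half the area of the torus. Fix such a $j$, large enough for the same argument to apply to $v$ with the coordinates interchanged.

The equation for $u$ gives
\begin{equation}\label{funct}
zU=w\cdot U\circ G+H\,,\qquad H=P_+KU_--P_-KU_++P_+f\,.
\end{equation}
Only entries $K_{\eta\xi}$ with $\eta_1\xi_1\le0$ occur in $H$. For these, $|\eta_1-\Lambda\xi_1|=|\eta_1|+\Lambda|\xi_1|$, so by (\ref{matrix}) the sum over such $\eta$ of $|K_{\eta\xi}|e^{a|\eta|}$ is at most $Ce^{-a|\xi_1|+a|\xi_2|}$. Thus $|H|\le C$ on $S_a$.

If $s$ is good, then for $k\le n$ the point $G^{-k}q(s)$ has imaginary part $(h\Lambda^{-k},0)+O(\delta)$. All the series in (\ref{funct}) converge absolutely at these points, and induction gives $|U(G^{-n}q(s))|\ge cr^{-n-1}$. Now let $x\in A^{-n}Y$, put $C_0=j+4$, and define
$$
\tilde U(\zeta)=r^{n+C_0}\,U(x+\Lambda^{-n}\zeta)\qquad(\im\zeta_1>h/2,\ |\im\zeta_2|<a)\,.
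$$
By (\ref{upper}), $|\tilde U|\le1$. By the estimate just proved, $|\tilde U|\ge r^{C_0}$ at some point within $h/4$ of the segment $\{(t+ih,0):|t|\le\ell\}$.

The same reasoning applies to $v$. It gives a set $Y'$, of more than half the area, and a function $V$, which we may suppose is the part of $v$ with frequencies $\eta_2\ge0$. For $x\in A^nY'$ the function $r^{n+C_0}V(x+\Lambda^{-n}\zeta)$ has the properties of $\tilde U$, with the coordinates interchanged. Since $A$ preserves area, there is a point $x\in A^{-n}Y\cap A^nY'$. Apply (H1) to the two rescaled functions, on the ball of radius $h/4$ about $(ih,ih)$. We obtain a point $p$ such that
\begin{equation}\label{big}
|U(p)V(p)|\ge r^{C_3-2n}\,,\qquad\tfrac32s_*\le\im p_1,\im p_2\le a\,,
\end{equation}
where $s_*=h\Lambda^{-n}/2$. Note that by (\ref{upper}),
\begin{equation}\label{star}
\|u\|_{s_*,a},\ \|v\|^*_{s_*,a}\le r^{-n-C_0}\,.
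\end{equation}

We compare $U(p)V(p)$ with $Z:=\sum_{\zeta_1,\zeta_2\ge0}\widehat{uv}(\zeta)e^{i\zeta\cdot p}$. Both are sums of terms $\hat u(\xi)\hat v(\eta)e^{i(\xi+\eta)\cdot p}$. The first runs over $\xi_1,\eta_2\ge0$, and the second over $\xi_1+\eta_1,\xi_2+\eta_2\ge0$. For a term in either sum, $\xi_2+\eta_2\ge|\eta_2|-|\xi_2|$. Consider a term which lies in only one of the sums. Suppose first that exactly one of $\xi_1$ and $\xi_1+\eta_1$ is negative. Then $|\xi_1+\eta_1|=|\eta_1|-|\xi_1|$, and so
$$
|e^{i(\xi+\eta)\cdot p}|\le e^{-a|\xi_1|+a|\xi_2|}\,e^{a|\eta_1|-s_*|\eta_2|}\,.
$$
Such terms contribute at most $\|u\|_{a,a}\|v\|^*_{s_*,a}$. Otherwise exactly one of $\eta_2$ and $\xi_2+\eta_2$ is negative, and by symmetry these terms contribute at most $\|u\|_{s_*,a}\|v\|^*_{a,a}$. So $|U(p)V(p)-Z|\le2r^{-n-C_0}$ by (\ref{star}).

Fix $n>C_0+C_3$. By (\ref{big}) we have $|Z|\ge1$ for small $r$, and with (\ref{star}) this gives
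$$
\sum_\zeta|\widehat{uv}(\zeta)|e^{-3s_*|\zeta|/2}\ge1\,,\qquad
\sum_\zeta|\widehat{uv}(\zeta)|e^{-s_*|\zeta|}\le\|u\|_{s_*,a}\|v\|^*_{s_*,a}\le r^{-2n-2C_0}\,.
$$
The result follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{prob}, the first assertion follows once we show that each family is admissible and that every real $\omega$ is sensitive. List the coordinates of $\omega$ in order of increasing $|m|$, so that $j$ grows polynomially in $|m|$. Then in (\ref{sens}) we may replace the left side by $\sum\beta^{|m|}|v(D_m\L\,u)|$, for a suitable $\beta\in(0,1)$. Here $D_m$ is the derivative in the direction which adds $x^m$ to one weight, or $e^{im\cdot x}$ to one component of $T$, and the sum includes all weights or components. In each case let $u,v$ satisfy (\ref{uv}), with $\kappa$ large.

\smallskip
\emph{Case (a).} Put $U=B$ and $U_1=\bigcup_iT_iB$, and on $T_iB$ put $T=T_i^{-1}$ and $w=w_i\circ T$. For small $\varepsilon$ we are in the setting of Lemma \ref{one}, with $L=\L$. The Cantor set $J$ has positive Hausdorff dimension, so is non-polar. The operator $\L$ factors through the trace class restriction from $H^2(B)$ to the Hardy space of a smaller disc containing $\overline{U_1}$, and is linear in the weights, so the family is admissible. Let $\mathcal F$ consist of $0$ and the monomials, and $\mathcal G$ of $0$ and the evaluations at countably many distinct points of $J$.

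We have $r\|u\|\le C\sup_{U_1}|u|+C$, so $\sup_{U_1}|u|\ge cr\|u\|$. By (H2), $\sup_J|u|\ge r^C\|u\|$. As $J=\bigcup_iT_iJ$, some $u\circ T_i$ obeys the same lower bound on $J$, and it is bounded by $C\|u\|$ on $B$. The formula $(v\L+g)/z$ extends $v$ to $H^\infty(U_1)$, where its norm is at least $c\|v\|$. Since $D_m\L\,u=x^m\cdot u\circ T_i$ for the $i$-th weight, Lemma \ref{one}, applied after normalisation, gives (\ref{sens}).

\smallskip
\emph{Case (b).} Choose $\theta<1$ with $\theta^2\min|T_0'|>1$. Let $\H$ be the space with norm $(\sum_m|\hat f(m)|^2e^{2a|m|})^{1/2}$, where $a$ is small. The matrix entries of $\L$ are $\L_{lm}=\frac1{2\pi}\int e^{imx-ilT(x)}dx$. Moving the contour to $\im x=\pm\theta a$ gives
$$
|\L_{lm}|\le e^{\theta a|m|-a|l|/\theta}
$$
for small $\varepsilon$, even when $\omega$ is complex. So the family is admissible. For real $\omega$ this bound holds for all smaller $a$ too. Hence every analytic function is mapped into $\H$ by a power of $\L$ which depends only on its strip of analyticity. In particular, the equation for $v$ extends $v$ to the bounded holomorphic functions on any strip. Let $\mathcal F$ and $\mathcal G$ consist of $0$ and the Fourier modes. As in (a), $\sup_\T|u|\ge r^C\|u\|$.

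Let $Lf(x)=\sigma\sum_{Ty=x}f(y)$, where $\sigma$ is the sign of $T'$, and define $v'(\phi)=-v(\phi')$ and $g'(\phi)=-g(\phi')$. Since $(L\phi)'=\L(\phi')$, we have $zv'=v'L+g'$. Since $D_m\L\,u=-(\L(e^{imx}u))'$, we have
\begin{equation}\label{circle}
v(D_m\L\,u)=v'\big(L(e^{imx}u/T')\big)=(zv'-g')(e^{imx}u/T')\,.
\end{equation}
In the variable $e^{ix}$, a thin annulus $U$ and the operator $L$ satisfy the hypotheses of Lemma \ref{one}. Let $\|v'\|_1$ be the norm of $v'$ on $H^\infty(U_1)$. Every $\phi\in\H$ equals $\hat\phi(0)+\Phi'$, with $\|\Phi\|\le\|\phi\|$. Writing $\L1=1+\Phi_0'$, we have $(1-z)v(1)=v'(\Phi_0)-g(1)$. Therefore $\|v\|\le C\|v'\|_1+C$. Lemma \ref{one}, applied to normalisations of $v'$ and $u/T'$, and (\ref{circle}) give
$$
\sum_m\beta^{|m|}|v(D_m\L\,u)|\ge r^C\|u\|\,\|v\|-C\|u\|\,,
$$
which implies (\ref{sens}) for large $\kappa$.

For real analytic $f,g$, the left side of (\ref{corr}) is $\int g\,\L^n(f\varrho)\,dx$, where $\varrho$ is the analytic density of $\mu$. Some $\L^k(f\varrho)$ lies in $\H$, so (\ref{corr}) follows from (\ref{exact}).

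\smallskip
\emph{Case (c).} Choose $b$ so that $\psi_0$ and $\psi_\omega$ are holomorphic and bounded on $S_{2\Lambda^3b}$. Let $\H_s$ be the space with norm $(\sum_\xi|\hat u(\xi)|^2e^{2s(|\xi_2|-|\xi_1|)})^{1/2}$, and let $\H=\H_a$. Functionals are identified with Fourier series through $v(u)=\sum_\xi\hat v(-\xi)\hat u(\xi)$. The bound (\ref{matrix}) holds for $\L$, with $\delta=O(\varepsilon)$, even when $\omega$ is complex. It shows that the entries of $\L$ in the orthonormal Fourier basis are $O(e^{-c(|\xi|+|\eta|)})$, so the family is admissible. Again let $\mathcal F$ and $\mathcal G$ consist of $0$ and the Fourier modes.

Put $\mathbf u=\nabla u\circ T$. The numbers $v(D_m\L\,u)$ are the components of the Fourier coefficients of $\mathbf uv$. Differentiating the equation for $u$, and changing variables in that for $v$, gives
$$
z\mathbf u=(DT^{\top}\!\circ T)\cdot\mathbf u\circ T+\nabla f\circ T\,,\qquad zv=\det(DT^{-1})\cdot v\circ T^{-1}+g\,.
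$$
For small $\varepsilon$, the operators here are $\delta$-perturbations of $A$ and $A^{-1}$, with $\delta$ as in Lemma \ref{two}. The norms $\|\mathbf u\|_{a,a}$ and $\|v\|^*_{a,a}$ are finite by (\ref{mapping}), and $\|v\|^*_{a,a}\ge\|v\|$. From $z\nabla u=DT^\top\mathbf u+\nabla f$ we get $r\|u-\hat u(0)\|\le C\|\mathbf u\|_{a,a}+C$. From $\L1=1$ we get $|\hat u(0)|\le C\|u-\hat u(0)\|+C$. Hence $\|\mathbf u\|_{a,a}\ge cr\|u\|$, and Lemma \ref{two}, applied after normalisation, gives (\ref{sens}).

It remains to prove (\ref{corr}) in this case. For real $\omega$, the imaginary part of $T-A$ is $O(\varepsilon b')$ on $S_{b'}$, for every $b'\le b$. So (\ref{matrix}) holds for $\L$ with $b'$ in place of $b$ and $\delta=O(\varepsilon b')$. Consequently $\L:\H_s\to\H_{s'}$ is compact whenever $0<s,s'\le a$ and $\Lambda^{-1/2}\le s/s'\le\Lambda^{1/2}$. For each $s\le a$, some power $\L^k$ therefore maps $\H_s$ to $\H$ and $\H$ to $\H_s$.

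For continuous $\phi$, the average of $\phi\circ T^n$ over the torus tends to $\int\phi\,d\mu$ (see \cite[Ch.~4]{bowen}). As $\L$ is compact on $\H_s$, these averaging functionals lie, up to exponentially small errors, in a finite-dimensional subspace of $\H_s^*$. So they converge in norm, and $\mu\in\H_s^*$. Now take $s$ so small that $g\in\H_s$ and multiplication by $f$ is bounded on $\H_s$. The left side of (\ref{corr}) is then the value of the functional $\phi\mapsto\mu(f\cdot\L^k\phi)$, which lies in $\H^*$, at the vector $\L^{n-2k}(\L^kg)$, where $\L^kg\in\H$. So (\ref{corr}) follows from (\ref{exact}).
\end{proof}

\end{document}
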